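\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CH}{\check{H}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Locally compact local groups with a topological contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Dries and Goldbring proved that a locally compact, locally connected local group with a contractive pseudo-automorphism is locally a Lie group. We show that any local homeomorphism whose iterates shrink a neighborhood to a point suffices: it need not respect the product. We also determine the local structure without assuming local connectedness, and prove the corresponding theorem for all coset spaces of locally compact groups.
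\end{abstract}
\maketitle

\section{Introduction}

\noindent
In this paper $G$ denotes a local group in the sense of \cite{Gold}, with identity $1$. Spaces are hausdorff, and maps between spaces are continuous.

A morphism $\varphi\colon G\to G$ is a \emph{contractive pseudo-automorphism} if, on some open neighborhood of $1$, it is injective and open and its iterates tend pointwise to $1$. Van den Dries and Goldbring \cite{DG} proved that a locally compact, locally connected $G$ with such a morphism is locally isomorphic to a Lie group with a contractive automorphism. They reduce this to the case of topological groups, due to M\"uller-R\"omer \cite{MR} and Siebert \cite{Si}. Both the reduction and the global result use that $\varphi$ preserves products. We show that the Lie property holds for a purely topological reason.

Let $p$ be a point of a space $X$. A \emph{contraction of $X$ at $p$} is an injective open map $\varphi\colon U\to U$, defined on an open neighborhood $U$ of $p$, such that each neighborhood of $p$ contains $\varphi^n(U)$ for all sufficiently large $n$. If $G$ is locally compact, then every contractive pseudo-automorphism restricts to a contraction at $1$, by Lemma 4.3 of \cite{DG} and item (3) in its proof.

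\begin{thm}\label{main}
Let $G$ be locally compact. Then $G$ has a contraction at $1$ if and only if $G$ is locally isomorphic to $L\times P$ for some Lie group $L$ and metrizable profinite group $P$. In particular, $G$ is locally isomorphic to a Lie group if and only if it is locally connected and has a contraction at $1$.
\end{thm}

\noindent
This contains the main theorem of \cite{DG}; see Remark~\ref{recover}. Since the product does not enter into the definition of a contraction, the same question makes sense for a space on which a group merely acts transitively. It has the same answer.

\begin{thm}\label{coset}
Let $X=\Gamma/\Delta$, where $\Delta$ is a closed subgroup of a locally compact group $\Gamma$. Then $X$ has a contraction at some point if and only if $X$ is locally homeomorphic to $\R^m\times C$, where $m\in\N$ and $C$ is a point or the Cantor set. In particular, if $X$ is locally connected and has a contraction, then $X$ is a manifold.
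\end{thm}

\noindent
The closest earlier results that we know are of two kinds. Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi \cite[Theorem D]{CKLNO}, extending \cite{LD}, show that a connected locally compact metric space with a transitive isometry group and a dilation is isometric to a self-similar Lie group. A dilation normalizes the transitive group, whereas our $\varphi$ bears no relation to $\Gamma$. Hofmann and Kramer \cite{HK} show that locally contractible coset spaces are manifolds. This had been stated by Szenthe, and was proved independently by George Michael and by Antonyan and Dobrowolski; see \cite{HK} for the history. A contraction in our sense supplies no homotopies, so that result does not apply.

The local structure of finite-dimensional coset spaces is classical \cite{MZ}. The issue is to exclude infinite dimension, and we do this with an integer $e(\varphi^*)$, a weighted Fredholm index defined through Sullivan's minimal models. Section 2 collects what we need about these models. Section 3 shows that the index of a locally nilpotent endomorphism of a suitable infinite-dimensional model is positive. Section 4 shows that the index of an open embedding is never positive. In Section 5 we deduce the theorems, using the globalization theorem of \cite{DG2} to pass to local groups. We also show there that injectivity, openness and uniform convergence are each needed.

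\medskip\noindent
We write $\CH^*$ for \v Cech (Alexander--Spanier) cohomology with rational coefficients, $\CH^*_c$ for its version with compact supports, and $K^\circ$ for the identity component of a group $K$. Vector spaces are over $\Q$. A degree-preserving linear map $\theta$ between positively graded vector spaces is \emph{Fredholm} if its kernel and cokernel have finite total dimension. In that case $\ind_j\theta$ is the dimension of the kernel minus that of the cokernel in degree $j$, and
$$\ind\theta:=\sum_j\ind_j\theta,\qquad e(\theta):=\sum_{j\text{ odd}} j\,(\ind_j\theta-\ind_{j+1}\theta).$$
These numbers are additive under composition. Finally, a contraction $\varphi\colon U\to U$ at $p$ fixes $p$, and the sets $\varphi^n(U)$ form a neighborhood base at $p$. For each open $U'$ with $p\in U'\subseteq U$, some power of $\varphi$ restricts to a contraction $U'\to U'$.

\section{Sullivan's minimal models}

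\noindent
The material in this section is standard. We refer to \cite{BG,FHT,Ha2} for minimal models and to \cite{AH} for their use with Alexander--Spanier cohomology.

An open cover of a compact space $Y$ determines the simplicial set of those tuples of points that lie in a common member of the cover. Let $A(Y)$ be the direct limit, over all open covers, of the algebras of rational polynomial forms on these simplicial sets. Then $A$ is a contravariant functor to commutative differential graded algebras, the cohomology of $A(Y)$ is $\CH^*(Y)$, and $A(\text{point})=\Q$.

If $Y$ is also connected and pointed, then $A(Y)$ has a \textbf{minimal model}, that is, a quasi-isomorphism $(\Lambda W,d)\to A(Y)$ from a minimal Sullivan algebra. Here $\Lambda W$ is the free graded commutative algebra on a positively graded vector space $W=W(Y)$, and $dW\subseteq\Lambda^{\ge2}W$. A pointed map $g\colon Y'\to Y$ is represented by a morphism of minimal models, whose linear part
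$$g^*\colon W(Y)\to W(Y')$$
depends only on the pointed homotopy class of $g$. This makes $W$ a functor. Like $\CH^*$, it turns inverse limits of compact spaces into direct limits. Taking linear parts of cocycles gives a natural map $\CH^j(Y)\to W^j(Y)$, which is injective for $j=1$.

The next two facts are classical for Lie groups and principal bundles over finite polyhedra. They follow from the theorems of Hopf and Borel \cite{Bo} and the model of a fibration \cite[Ch.~20]{Ha2}, and they extend to the stated generality by passing to inverse limits.

\begin{fact}\label{groups}
Let $K$ be a compact connected group. Then $W(K)$ lies in odd degrees, the minimal model of $K$ is $(\Lambda W(K),0)$, and $\dim K=\sum_j j\dim W^j(K)$. Surjective morphisms of such groups induce injective maps on $W$, and $W(\prod_i K_i)=\bigoplus_i W(K_i)$.
\end{fact}

\begin{fact}\label{bundle}
Let a compact connected group $H$ act freely on a compact connected pointed space $E$, and let $Y=E/H$. For each odd $j$ there is an exact sequence
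$$0\to W^j(Y)\to W^j(E)\to W^j(H)\xrightarrow{\ \delta\ }W^{j+1}(Y)\to W^{j+1}(E)\to0,$$
natural with respect to pointed equivariant maps $(E',H')\to(E,H)$. The image of $\delta$ is contained in the image of $\CH^{j+1}(Y)$.
\end{fact}

\begin{lemma}\label{additive}
Let a pointed equivariant map as in Fact~\ref{bundle} induce $\theta_Y,\theta_E,\theta_H$ on $W(Y),W(E),W(H)$. If two of these are Fredholm, then so is the third, and $e(\theta_E)=e(\theta_Y)+e(\theta_H)$.
\end{lemma}

\begin{proof}
The first assertion is the five lemma modulo finite-dimensional spaces. For each odd $j$ the alternating sum of the indices of the five maps between the two sequences is zero. Multiply by $j$ and add.
\end{proof}

\noindent
For a minimal Sullivan algebra $(\Lambda W,d)$, consider the polynomial ring $S(W):=\Lambda W/(W^{\mathrm{odd}})$. Let $I(W)$ be its ideal generated by the images of the elements $dy$ with $y\in W^{\mathrm{odd}}$. By the Leibniz rule, $I(W)$ contains the image of every coboundary. We call $(\Lambda W,d)$ \textbf{tame} if every homogeneous element of positive degree in $S(W)$ has a power in $I(W)$. If $\Lambda W$ is tame and a morphism $\Lambda W\to\Lambda V$ has linear part surjective in even degrees, then $\Lambda V$ is tame, because $S(W)\to S(V)$ is surjective and sends $I(W)$ into $I(V)$.

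\begin{fact}[Halperin \cite{Ha1}; see also {\cite[\S32]{FHT}}]\label{halperin}
If $(\Lambda V,d)$ is tame and $V$ is finite-dimensional, then the cohomology of $\Lambda V$ vanishes in all degrees greater than
$$\sum_{j\text{ odd}}j\,(\dim V^j-\dim V^{j+1}).$$
\end{fact}

\noindent
Generators of degree $1$ are allowed here. Indeed, Halperin's odd spectral sequence reduces the bound to the associated pure algebra, in which they split off as an exterior factor.

We also use two properties of compact groups. The first is due to Madison and Mostert.

\begin{fact}[see {\cite[\S2]{HK}}]\label{compact}
\
\begin{enumerate}
\item If $H$ is a closed subgroup of a compact group $K$, then $K\to K/H$ is a Hurewicz fibration.
\item If a profinite group $D$ acts on a compact space $Y$, then $\CH^*(Y/D)\to\CH^*(Y)$ is injective.
\end{enumerate}
\end{fact}

\section{Locally nilpotent endomorphisms}

\noindent
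A linear endomorphism is \textbf{locally nilpotent} if every vector is killed by some power of it. Suppose that it also has finite-dimensional kernel. The underlying space is then an artinian $\Q[t]$-module, so it is the direct sum of a finite-dimensional module and finitely many copies of $\Q[t,t^{-1}]/\Q[t]$. Hence the endomorphism is Fredholm, and its index is the number of these copies. In particular the index is nonnegative, it vanishes only if the space is finite-dimensional, and it does not increase on passing to a quotient module.

\begin{lemma}\label{krull}
Let $S$ be a polynomial ring over $\Q$ in any number of variables of positive degree, let $\m$ be the ideal generated by the variables, and let $I$ be a homogeneous ideal with $\sqrt I=\m$. Let $\sigma$ be a graded endomorphism of $S$ with $\sigma(I)\subseteq I$. Suppose the maps induced on $\m/\m^2$ and $I/\m I$ are locally nilpotent and Fredholm, with indices $a$ and $b$. Then $a\le b$.
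\end{lemma}

\begin{proof}
We first make both induced maps surjective. Choose a finite-dimensional graded subspace $W_1$ of the span of the variables such that $\Q[W_1]$ contains representatives for bases of both cokernels. We can arrange that $\sigma(W_1)\subseteq\Q[W_1]$ by working down from the top degree of $W_1$. In degree $j$, use local nilpotence to enlarge $W_1^j$ to a finite-dimensional space invariant under the linear part of $\sigma$, and then add to $W_1$ the finitely many variables of lower degree that occur in $\sigma(W_1^j)$. Now replace $S$ by $S/(W_1)$ and $I$ by its image. This preserves $a$, does not increase $b$, and makes both induced maps surjective. By the graded Nakayama lemma we then have $\sigma(S)=S$ and $\sigma(I)=I$.

Put $\p_k:=\ker\sigma^k$. The kernel of $\sigma^k$ on $\m/\m^2$ has dimension $ak$. Since $\sigma^k(\m^2)=\m^2$, a homogeneous basis of this kernel lifts to elements of $\p_k$. These $ak$ elements are part of a system of variables for $S$. They generate $\p_k$, because after dividing them out, $\sigma^k$ becomes a graded map of polynomial rings that is bijective on indecomposables.

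Choose homogeneous $r_{1,0},\dots,r_{b,0}\in I$ representing a basis of the kernel of $\sigma$ on $I/\m I$, and then homogeneous $r_{l,n}\in I$ with $\sigma(r_{l,n+1})=r_{l,n}$. The $r_{l,n}$ represent a basis of $I/\m I$, so they generate $I$. Let $J_k$ be the ideal generated by the $bk$ elements $r_{l,n}$ with $n<k$. As $\p_1$ is finitely generated, there is $c$ with $\p_1\subseteq\sqrt{J_c}$.

\medskip\noindent
\textbf{Claim:} $\p_{k+1}\subseteq\sqrt{J_{c+k}}$ for all $k\ge0$.

\medskip\noindent
Let $k\ge1$ and $x\in\p_{k+1}$. Then $\sigma^k(x)\in\p_1$, so $\sigma^k(x^n)\in J_c\subseteq\sigma^k(J_{c+k})$ for some $n$. Thus $x^n\in J_{c+k}+\p_k$, and the claim follows by induction.

\medskip\noindent
Extend the $a(k+1)$ generators of $\p_{k+1}$ to a system of variables, and set the other variables equal to zero. By the claim, the homogeneous maximal ideal of a polynomial ring in $a(k+1)$ variables is the radical of an ideal with $b(c+k)$ generators. Krull's height theorem gives $a(k+1)\le b(c+k)$. Now let $k\to\infty$.
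\end{proof}

\noindent
In the next proof we discard the variables of low degree and count the remaining equations. This device is borrowed from the work of Friedlander and Halperin \cite{FH} on finitely generated models.

\begin{prop}\label{positive}
Let $\sigma$ be an endomorphism of a tame minimal Sullivan algebra $(\Lambda W,d)$ whose linear part $\theta$ is locally nilpotent and Fredholm. If $W$ is infinite-dimensional, then $e(\theta)>0$.
\end{prop}

\begin{proof}
The numbers $a_j:=\ind_j\theta$ are nonnegative, and almost all are zero. For $t\ge1$ put
$$O_t:=\sum_{i\ge t}a_{2i-1},\qquad E_t:=\sum_{i\ge t}a_{2i}.$$
We show that $E_t\le O_{t+1}$. Let $S$ be the quotient of $S(W)$ by the variables of degree less than $2t$, and let $I$ be the image of $I(W)$. Then $\sigma$ acts on $S$ and preserves $I$, we have $\sqrt I=\m$, and the index on $\m/\m^2$ is $E_t$. For homogeneous $y\in W^{\mathrm{odd}}$, the image of $dy$ lies in $\m^2$, so it is zero unless $\deg y\ge4t-1\ge2t+1$. Therefore $d$ induces a surjection
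$$\bigoplus_{i\ge t+1}W^{2i-1}\to I/\m I.$$
It intertwines $\theta$ and $\sigma$, since $d$ sends decomposable elements of odd degree into $\m I$. So $\sigma$ is locally nilpotent and Fredholm on $I/\m I$, with index at most $O_{t+1}$. Lemma~\ref{krull} yields $E_t\le O_{t+1}$. Consequently
$$e(\theta)=(O_1-E_1)+2\sum_{t\ge2}(O_t-E_t)\ \ge\ (O_1-O_2)+2O_2\ \ge\ O_1+E_1=\ind\theta,$$
and $\ind\theta>0$ because $W$ is infinite-dimensional.
\end{proof}

\section{Open embeddings of tubes}

\noindent
In this section $X=\Gamma/\Delta$ is as in Theorem~\ref{coset}, and $p$ is the coset $\Delta$. Let $\mathcal N$ be the set of compact normal subgroups $N$ of $\Gamma$ for which $\Gamma/N$ is a Lie group. Our questions are local, so we may replace $\Gamma$ by an open subgroup and $X$ by the orbit of $p$. By the Gleason--Yamabe theorem \cite{MZ} we may thus assume that $\mathcal N$ is a filter base converging to $1$. Fix $N_0\in\mathcal N$. From now on $N,N',N''$ range over the members of $\mathcal N$ contained in $N_0$.

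The space $\Gamma/N\Delta$ is a manifold. One-parameter subgroups of $\Gamma/N$ lift to $\Gamma$, so $\Gamma\to\Gamma/N\Delta$ has a section $\tau$ over an open neighborhood $B\cong\R^m$ of the base point $0$, with $\tau(0)=1$. Then $(b,x)\mapsto\tau(b)x$ is a homeomorphism from $B\times Np$ onto the preimage $T$ of $B$ in $X$. We call $T$ a \textbf{tube with group $N$}, and identify it with $B\times Np$. A \textbf{subtube} of $T$ is a tube $T'\subseteq T$ with group $N'\subseteq N$. The subtubes of $T$ form a neighborhood base at $p$.

Call a compact group \emph{split} if it is a product of simply connected simple compact Lie groups and copies of the solenoid $\widehat\Q$. By the structure theory of compact connected groups \cite[Ch.~9]{HM}, there are a split group $K_0$ and a surjective morphism $K_0\to N_0^\circ$ with totally disconnected kernel, and closed connected normal subgroups of $K_0$ are again split. Let $K_N$ be the identity component of the preimage of $N$ in $K_0$, and let $H_N$ be the stabilizer of $p$ in $K_N$. Put
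$$F_N:=K_Np=K_N/H_N,\qquad \tilde F_N:=K_N/H_N^\circ.$$
Since $K_N$ maps onto $N^\circ$, the space $F_N$ is the component of $p$ in $Np$. The space $\tilde F_N$ is an inverse limit of finite covering spaces of $F_N$.

Every finite covering of $K_N$ is trivial. Indeed, it is pulled back from a quotient that is a torus times a simply connected group, and $K_N$ lifts to each connected finite cover of that quotient because $\Q$ is divisible. As $H_N^\circ$ is connected, every finite covering of $\tilde F_N$ is trivial as well. Hence each pointed map $f\colon F_{N'}\to F_N$ has a unique pointed lift $\tilde f\colon\tilde F_{N'}\to\tilde F_N$, and pointed homotopies lift too.

For a tube $T$ with group $N$ we set $W(T):=W(\tilde F_N)$. A map $\psi\colon T'\to T$ of tubes with $\psi(p)=p$ gives a pointed map $f\colon F_{N'}\to F_N$, by restricting to $F_{N'}$ and projecting $T$ to $Np$. We set
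$$\psi^*:=\tilde f^*\colon W(T)\to W(T').$$
This is compatible with composition, because the projection $T\to Np$ is a strong deformation retraction. For the inclusion of a subtube, $\tilde f$ is induced by the inclusion $K_{N'}\subseteq K_N$.

\begin{lemma}\label{tubes}
Let $T$ be a tube with group $N$.
\begin{enumerate}
\item The minimal model of $\tilde F_N$ is tame.
\item For each subtube $T'$, the map $W(T)\to W(T')$ is Fredholm.
\item Each element of $W(T)$ maps to zero in $W(T')$ for some subtube $T'$.
\item If $W(T)$ is finite-dimensional, then $N'p$ is totally disconnected for some $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Facts~\ref{groups} and \ref{bundle} give, for odd $j$, the exact sequence
\begin{equation}\label{seq}
0\to W^j(T)\to W^j(K_N)\to W^j(H_N^\circ)\xrightarrow{\ \delta\ }W^{j+1}(T)\to0.
\end{equation}
So every element of even degree in $W=W(T)$ is the linear part of a cocycle. The images of these cocycles generate the algebra $S(W)$. A \v Cech class of positive degree on a compact space is nilpotent, so each of these cocycles has a power that is a coboundary. This proves (1).

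Let $N'\subseteq N$. The group $K_N/K_{N'}$ maps to the Lie group $N/N'$ with totally disconnected kernel, and $H_N^\circ/H_{N'}^\circ$ maps to $K_N/K_{N'}$ with totally disconnected kernel. Both groups are therefore finite-dimensional. By Facts~\ref{groups} and \ref{bundle}, the maps $W(K_N)\to W(K_{N'})$ and $W(H_N^\circ)\to W(H_{N'}^\circ)$ are Fredholm. Now (2) follows from Lemma~\ref{additive}.

The intersection of all $K_{N'}$ is connected and lies in the kernel of $K_0\to N_0^\circ$, so it is trivial. By compactness, the inverse limit of the spaces $\tilde F_{N'}$ is a point. This gives (3).

For (4), let $N'\subseteq N$, and let $\bar K$ and $\bar H$ be the images of $K_N$ and $H_N^\circ$ in $N/N'$. The orbit space $Np/N'$ is a closed manifold of dimension at most $\dim\bar K-\dim\bar H$. By Fact~\ref{groups} and \eqref{seq}, the kernel of $W^j(\bar K)\to W^j(\bar H)$ embeds in $W^j(T)$. Hence
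$$\dim\bar K-\dim\bar H=\sum_j j\,\bigl(\dim W^j(\bar K)-\dim W^j(\bar H)\bigr)\le\sum_j j\dim W^j(T).$$
We can thus choose $N'$ with $\dim(Np/N')$ maximal. For each $N''\subseteq N'$, the fiber $N'p/N''$ of the bundle $Np/N''\to Np/N'$ is then finite, and $N'p$ is the inverse limit of these fibers.
\end{proof}

\begin{prop}\label{negative}
Let $T$ be a tube and $\varphi\colon T\to T$ an injective open map fixing $p$. Then $\varphi^*$ is Fredholm and $e(\varphi^*)\le0$.
\end{prop}

\begin{proof}
Choose subtubes $T_1\subseteq\varphi(T)$ and $T_2\subseteq\varphi^{-1}(T_1)$ of $T$. Let $\beta\colon T_1\to T$ and $\gamma\colon T_2\to T_1$ be the restrictions of $\varphi^{-1}$ and $\varphi$. Both $\varphi\beta$ and $\beta\gamma$ are inclusions, so $\beta^*\varphi^*$ and $\gamma^*\beta^*$ are Fredholm. It follows that $\beta^*$ is Fredholm, and then so is $\varphi^*$.

Write $T=B\times Np$ with $B=\R^m$, and drop the subscript $N$ from $K,H,F,\tilde F$. Let $f\colon F\to F$ and $\tilde f\colon\tilde F\to\tilde F$ be the maps given by $\varphi$. Put
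$$Z:=\{(x,k)\in\tilde F\times K:\ \tilde f(x)=kH^\circ\},$$
and let $\kappa\colon Z\to K$ be the projection. The group $H^\circ$ acts freely on $Z$ with quotient $\tilde F$, so $Z$ is compact and connected. The map $\kappa$ is equivariant and covers $\tilde f$. By Lemma~\ref{additive}, $\kappa^*$ is Fredholm and $e(\kappa^*)=e(\varphi^*)$.

Define $q\colon B\times K\to T$ by $q(b,k)=(b,kp)$. Then $E:=q^{-1}(\varphi(T))$ is an open neighborhood of the base point $(0,1)$. Since $K$ is split, we can write $K=K'\times K''$, where $K'$ is a finite subproduct so large that
\begin{itemize}
\item[(a)] $\ker\kappa^*$ lies in the summand $W(K')$ of $W(K)=W(K')\oplus W(K'')$;
\item[(b)] $O\times K''\subseteq E$ for some neighborhood $O$ of $(0,1)$ in $B\times K'$.
\end{itemize}
Put $s:=\dim K'$ and $\rho:=\pr_{K''}\circ\kappa\colon Z\to K''$. Then $\rho^*$ is injective and Fredholm on $W(K'')$, and by Fact~\ref{groups},
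\begin{equation}\label{erho}
e(\rho^*)=e(\varphi^*)-s.
\end{equation}
We shall find a class of degree $s$ on $Z$ that survives on $\rho^{-1}(1)$, and then bound $s$ by Fact~\ref{halperin}.

The set $\varphi^{-1}(B\times F)$ is closed in $T$ and is a union of components of $T$. So it equals $B\times C$ for some compact $C\subseteq Np$. Up to the homeomorphism $\varphi$, the map
$$\lambda:=\varphi^{-1}\circ q\colon E\to B\times C$$
is the restriction of $q\colon B\times K\to B\times F$ over an open set. By Fact~\ref{compact}(1), $h:=\pr_B\circ\lambda\colon E\to B$ is a proper Hurewicz fibration. Put $Y:=h^{-1}(0)$. As $B$ is contractible, $E$ is fiber homotopy equivalent to $B\times Y$. The maps and homotopies involved are proper, because they are maps over $B$. Let $u$ generate $\CH^m_c(B)$. We conclude that
\begin{itemize}
\item[(c)] every class in $\CH_c^{m+s}(E)$ has the form $\alpha\smile h^*u$ with $\alpha\in\CH^s(E)$;
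\item[(d)] every clopen subset of $Y$ is the trace of a clopen subset of $E$.
\end{itemize}
Let $Y_0$ be the component of the base point in $Y$, and identify $\Sigma:=B\times K'$ with $B\times K'\times\{1\}$.

\medskip\noindent
\textbf{Claim 1:} Some $\alpha\in\CH^s(E)$ has nonzero restriction to $Y_0\cap\Sigma$.

\medskip\noindent
Choose a small profinite central subgroup $D$ of $K'$ such that $K'/D$ is a Lie group. We may take the set $O$ in (b) to be the preimage of an open ball $O_0$ in the connected oriented $(m+s)$-manifold $B\times(K'/D)$. Thus $O\cong O_0\times D$. Let $\omega\in\CH_c^{m+s}(O)$ be the pullback of the orientation class of $O_0$.

If $O_1\subseteq O$ is clopen and nonempty, then the extension by zero of $\omega|O_1$ to $\Sigma$ is nonzero. To see this, note that $O_1$ is the preimage of a nonempty union of sheets over $O_0$ in a finite cover $B\times(K'/D')$, with $D'$ open in $D$. The class in question is therefore pulled back from a positive multiple of the orientation class of that cover. It is nonzero in $\CH_c^{m+s}(\Sigma)\cong\CH^s(K')$ by Fact~\ref{compact}(2).

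Pull $\omega$ back to $O\times K''$ and extend it by zero to $E$. By (c), the result has the form $\alpha\smile h^*u$. Let $E_1$ be a clopen neighborhood of the base point in $E$. Since $K''$ is connected, $E_1\cap(O\times K'')=O_1\times K''$ with $O_1$ clopen in $O$ and nonempty. The restriction of $\alpha\smile h^*u$ to $E_1\cap\Sigma$, which is closed in $E$ and open in $\Sigma$, is the extension by zero of $\omega|O_1$. By the preceding paragraph it is nonzero. Now $u$ can be supported in an arbitrarily small ball around $0$. Hence $\alpha$ is nonzero on each of the compact sets
$$\{y\in E_1\cap\Sigma:\ |h(y)|\le\varepsilon\},\qquad\varepsilon>0.$$
As $E_1$ and $\varepsilon$ vary, these sets form a downward directed family, whose intersection is $Y_0\cap\Sigma$ by (d). Claim 1 follows from the continuity of \v Cech cohomology.

\medskip\noindent
\textbf{Claim 2:} Some class in $\CH^s(Z)$ has nonzero restriction to $Z_0:=\rho^{-1}(1)$.

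\medskip\noindent
The set $Y_1:=\lambda^{-1}(\{0\}\times F)$ satisfies $Y_0\subseteq Y_1\subseteq Y$, so $Y_0$ is a component of $Y_1$. The map $(b,k)\mapsto(\lambda(b,k),k)$ identifies $Y_1$ with $\{(x,k)\in F\times K: f(x)=kp\}$. Let $R$ be the preimage of this set in $\tilde F\times K$. The profinite group $H/H^\circ$ acts on $R$ through the first coordinate, with quotient $Y_1$. The connected set $Z$ is a fiber of the map
$$R\to H/H^\circ,\qquad(x,k)\mapsto k^{-1}\tilde f(x),$$
so $Z$ is a component of $R$. The orbit map $R\to Y_1$ is an open map of compact spaces, and thus maps components onto components. It follows that $Y_0$ is the quotient of $Z$ by the stabilizer of $Z$ in $H/H^\circ$. The preimage of $Y_0\cap\Sigma$ in $Z$ is $Z_0$. By Claim 1 and Fact~\ref{compact}(2), the pullback of $\alpha$ to $Z$ is nonzero on $Z_0$. This proves Claim 2.

\medskip\noindent
Since $\rho^*$ is injective on $W^1(K'')=\CH^1(K'')$, the composite $\Lambda W(K'')\to A(K'')\to A(Z)$ has a relative minimal model \cite[\S14]{FHT}. That is, it extends to a quasi-isomorphism
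$$(\Lambda W(K'')\otimes\Lambda V,d)\to A(Z),$$
where $V$ is positively graded and the quotient $\Lambda V$ by the ideal $(W(K''))$ is minimal. The linear part of $d$ maps $V$ onto the kernel of $\rho^*\colon W(K'')\to W(Z)$, and this kernel is zero. So we have a minimal model of $Z$, and $V\cong\operatorname{coker}\rho^*$ is finite-dimensional. By Fact~\ref{bundle}, the map $W(\tilde F)\to W(Z)\to V$ induced by the projection $Z\to\tilde F$ is surjective in even degrees. Thus $\Lambda V$ is tame, by Lemma~\ref{tubes}(1).

As $\rho$ is constant on $Z_0$, the morphism $\Lambda W(K'')\otimes\Lambda V\to A(Z)\to A(Z_0)$ kills $W(K'')$, and so factors through $\Lambda V$. By Claim 2, the cohomology of $\Lambda V$ is nonzero in degree $s$. Fact~\ref{halperin} and \eqref{erho} now give
$$s\ \le\ \sum_{j\text{ odd}}j\,(\dim V^j-\dim V^{j+1})\ =\ -e(\rho^*)\ =\ s-e(\varphi^*).$$
Therefore $e(\varphi^*)\le0$.
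\end{proof}

\section{The structure of local groups and coset spaces with a contraction}

\noindent
We keep the notation of Section 4. The following two results connect that setting with local groups. The second is the splitting theorem of Iwasawa and Glu\v skov.

\begin{fact}[\cite{DG2}, Theorem 1.1]\label{global}
A locally compact local group has a restriction that is also a restriction of a topological group, which is then locally compact.
\end{fact}

\begin{fact}[see \cite{HK}, Theorem C]\label{split}
Each neighborhood of $1$ in a locally compact group $\Gamma$ contains a compact subgroup $P$ such that $\Gamma$ is locally isomorphic to $L\times P$ for some Lie group $L$.
\end{fact}

\begin{lemma}\label{finite}
If $X$ has a contraction at $p$, then $N'p$ is totally disconnected and metrizable for some $N'$.
\end{lemma}

\begin{proof}
After passing to a power and restricting, we have a contraction $\varphi\colon T\to T$ on a tube $T$. Given $w\in W(T)$, Lemma~\ref{tubes}(3) provides a subtube $T'$ on which $w$ vanishes. For large $n$ the map $\varphi^n$ factors through the inclusion of $T'$, so $(\varphi^*)^nw=0$. Thus $\varphi^*$ is locally nilpotent. By Lemma~\ref{tubes}(1) it is the linear part of an endomorphism of a tame minimal Sullivan algebra. By Proposition~\ref{negative} it is Fredholm with $e(\varphi^*)\le0$. Proposition~\ref{positive} forces $W(T)$ to be finite-dimensional, and then $N'p$ is totally disconnected for some $N'$, by Lemma~\ref{tubes}(4).

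Since $p$ has a countable neighborhood base, there are $N_1,N_2,\ldots\subseteq N'$ in $\mathcal N$ with $\bigcap_iN_ip=\{p\}$. These groups are normal, so $\bigcap_iN_ix=\{x\}$ for all $x\in X$. Hence $N'p$ embeds in the metrizable space $\prod_iN'p/N_i$.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{coset}.} Suppose $X$ has a contraction. By homogeneity it has one at $p$. Take $N'$ as in Lemma~\ref{finite}. The space $N'p$ is compact, metrizable, totally disconnected and homogeneous, so it is finite or a Cantor set. A tube with group $N'$ shows that $X$ has the stated local form. Conversely, $b\mapsto b/2$ is a contraction of $\R^m$, and
$$(b,x_0,x_1,\dots)\mapsto(b/2,0,x_0,x_1,\dots)$$
is a contraction of $\R^m\times\{0,1\}^{\N}$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.} Suppose $G$ has a contraction at $1$. By Fact~\ref{global} we may assume that $G$ is a locally compact group $\Gamma$ as in Section 4, with $\Delta=\{1\}$. Lemma~\ref{finite} gives a metrizable profinite $N'\in\mathcal N$. The Lie group $\Gamma/N'$ has no small subgroups, so the group $P$ in Fact~\ref{split} can be taken inside $N'$. Then $P$ is metrizable and profinite. If $G$ is locally connected, then so is $P$. In that case $P$ is finite, and $G$ is locally isomorphic to $L$. The converse statements follow from the last part of the previous proof. \qed

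\begin{nrmk}\label{recover}
Let $G$ be locally compact and locally connected, with a contractive pseudo-automorphism $\varphi$. By Theorem~\ref{main}, $G$ is locally isomorphic to a simply connected Lie group $L$. The germ of $\varphi$ extends to an automorphism of $L$. This automorphism is contractive, since each neighborhood of $1$ generates $L$. We thus recover Theorem 1.1 of \cite{DG} in full.
\end{nrmk}

\begin{cor}
Let $M$ be a connected, locally connected, locally compact metric space with transitive isometry group. If $M$ has a contraction at some point, then $M$ is a manifold and its isometry group is a Lie group.
\end{cor}

\begin{proof}
The isometry group is locally compact and $\sigma$-compact \cite[\S2]{CKLNO}, so $M$ is one of its coset spaces, and Theorem~\ref{coset} applies. A locally compact group that acts faithfully on a connected, locally contractible coset space is a Lie group \cite[Theorem B]{HK}.
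\end{proof}

\begin{nrmk}
None of the three requirements on a contraction can be dropped. Let $\T$ be the circle group. The groups $\T^{\N}$ and $\R^3\times\T^{\N}$ are locally compact and locally connected, and are not locally isomorphic to Lie groups.
\begin{enumerate}
\item \emph{Openness.} The map $(x_0,x_1,\dots)\mapsto(1,x_0,x_1,\dots)$ is an injective endomorphism of $\T^{\N}$ whose iterates tend uniformly to the constant $1$.
\item \emph{Uniform convergence.} Take an orientation-preserving homeomorphism of $\T$ whose only fixed point is $1$, and apply it in every coordinate. The result is a homeomorphism of $\T^{\N}$ all of whose orbits converge to $1$.
\item \emph{Injectivity.} Keldysh \cite{Ke} constructed an open map from the $3$-cube onto the $4$-cube. Restricting and translating it, we get an open map $(\psi_1,\psi_2)$ from the open unit ball $B\subseteq\R^3$ into $\R^3\times\R$ that sends $0$ to $0$ and extends continuously to the closed ball. After composing $\psi_1$ with a radial homeomorphism we have $|\psi_1(b)|\le|b|/2$. Then
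$$(b,x_0,x_1,\dots)\mapsto(\psi_1(b),\exp(i\psi_2(b)),x_0,x_1,\dots)$$
is an open self-map of $B\times\T^{\N}$ whose iterates tend uniformly to the identity element.
\end{enumerate}
\end{nrmk}

\end{document}
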